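\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry}

\newtheorem{theorem}{Theorem}[section]
\newcounter{claimcounter}
\newenvironment{claim}{\par\medskip\noindent\refstepcounter{claimcounter}\textbf{Claim \theclaimcounter.}}{\par\medskip}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim:}}{\hfill$\blacksquare$\par\medskip}
\newcommand\OrdL{\mathrel{\leq_\mathcal{L}}}
\newcommand\OrdR{\mathrel{\leq_\mathcal{R}}}
\newcommand\OrdJ{\mathrel{\leq_\mathcal{J}}}

\begin{document}
\title{Graph Colouring in the Gossip Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gossip monoid consists of the states of knowledge which a network can reach through two-party calls, in each of which the callers share everything they know. Fenner, Johnson and Kambites proved that its membership problem is NP-complete. We give a short, self-contained proof of their theorem by a single reduction from graph colouring. The same construction yields their other NP-completeness results, on the transformation problems and Green's $\mathcal{J}$-order.
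\end{abstract}

\maketitle

\section{Introduction}

In a \textit{gossip problem}, each node of a network starts with a secret of its own, and secrets spread through calls in which two nodes pool what they know. The states of knowledge attainable with $n$ nodes form a monoid of boolean matrices, the \textit{gossip monoid} $G_n$. The classical question, answered in the 1970s by Tijdeman \cite{Tij}, Baker and Shostak \cite{BakSho}, and Hajnal, Milner and Szemer\'edi \cite{HMS}, asks how many calls it takes for everybody to learn everything. The monoid as a whole was studied by Brouwer, Draisma and Frenk \cite{BDF}, who give its cardinality for $n \leq 9$.

Fenner, Johnson and Kambites \cite{FJK} proved that it is NP-complete to decide whether a given matrix lies in $G_n$. They reduce the Dominating Set Problem to a restricted transformation problem, and then reduce that problem to membership. The second step needs a lemma embedding any boolean matrix in a gossip matrix, a $5 \times 5$ block construction, and an inductive analysis which extracts a suitable subsequence from an irredundant factorisation.

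The question has since reappeared in the theory of temporal graphs, where it was posed by Casteigts, Corsini and Sarkar \cite{CCS}. In that language a sequence of calls is a \textit{proper} undirected temporal graph, and the resulting state is its \textit{reachability graph}. Erlebach, Michail and Morawietz \cite{EMM} proved that recognising reachability graphs is NP-complete in this setting, which gives a second proof of the theorem. They also treat several other settings which we do not consider. We know their hardness result only through its statement, so our detailed comparison is with \cite{FJK}.

In this paper we reduce graph colouring directly to the membership problem. The idea is that two nodes, neither of which learns the other's secret, cannot both have called the same node. We therefore make the colours into nodes, and force each vertex to call one. The matrix takes three lines to define, and a colouring produces it in four rounds of calls. Conversely, a colouring can be read from \emph{any} factorisation by looking at one call per vertex. No intermediate problem or embedding lemma is needed, and the factorisation is never shortened, reordered or followed inductively.

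Some ingredients are familiar. The two observations about calls which drive the converse appear in \cite[Section 3.1]{CCS} and \cite[Section 2]{EMM}. Conference calls among auxiliary nodes are used in \cite[Lemma 5.1]{FJK} to create a prescribed pattern of knowledge. Giving a pair of vertices private auxiliary nodes through which to communicate goes back at least to Bhadra and Ferreira \cite{BhaFer}; see also \cite{CCS}. Our contribution is the reduction itself, in which such nodes conceal the chosen colouring but cannot take the place of a colour.

Sections~\ref{sec_monoid} and~\ref{sec_problems} set out the definitions and the decision problems. The main theorem is proved in Section~\ref{sec_membership}. The remaining complexity results of \cite{FJK} are recovered in Sections~\ref{sec_transformation} and~\ref{sec_order}.

\section{The Gossip Monoid}\label{sec_monoid}

We follow the notation of \cite{FJK}. Let $\mathbb{B}_n$ be the monoid of $n \times n$ matrices over $\{0,1\}$, with product $(AB)_{x,y} = \max_z A_{x,z}B_{z,y}$. Rows and columns may be indexed by any set of $n$ \textit{nodes}. We regard a matrix as a state of knowledge, and say that \textit{$y$ knows $x$} (that is, the secret of $x$) if its $(x,y)$ entry is $1$. Thus column $y$ lists what $y$ knows.

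The \textit{call matrix} $C[x,y]$ is obtained from the identity matrix $I_n$ by setting the $(x,y)$ and $(y,x)$ entries to $1$. Multiplying on the right by $C[x,y]$ performs a \textit{call} between $x$ and $y$: each now knows everything that either knew before, and nothing else changes. The \textit{gossip monoid} $G_n$ consists of all products of call matrices. A sequence of calls \textit{produces} the corresponding product, which is the state it reaches from $I_n$.

In $I_n$ each node knows itself, and calls never destroy knowledge. So the state produced by a sequence of calls has the following properties:
\begin{itemize}
\item[(A)] if $x$ and $y$ have a call, then each knows the other;
\item[(B)] if some node has a call with $x$ and a later call with $y$, then $y$ knows $x$.
\end{itemize}

A \textit{conference call} on a set $S$ of nodes gives each member of $S$ the combined knowledge of $S$. It can be carried out by ordinary calls: one member calls each of the others in turn, and then calls each of them again.

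Finally, \textit{Green's orders} on $G_n$ are defined as follows: $X \OrdR Y$ if $X \in YG_n$, $X \OrdL Y$ if $X \in G_nY$, and $X \OrdJ Y$ if $X \in G_nYG_n$.

\section{Algorithmic Problems in the Gossip Monoid}\label{sec_problems}

The four problems of \cite{FJK}, in each of which $n$ is part of the input, are these.
\begin{itemize}
\item The \emph{Gossip Membership Problem} (GMP): given $A \in \mathbb{B}_n$, is $A \in G_n$?
\item The \emph{Gossip Transformation Problem} (GTP): given $X, Y \in \mathbb{B}_n$, is $Y \in XG_n$?
\item The \emph{Maximal Gossip Transformation Problem} (MGTP): the same question, when the columns of $X$ are non-zero and none lies strictly below another in the entrywise order.
\item The \emph{Gossip $\mathcal{J}$-Order Problem} (GJP): given $X, Y \in G_n$, is $X \OrdJ Y$?
\end{itemize}

A call which leaves the state unchanged can be omitted, and any other call turns at least one $0$ into a $1$. Every element of $G_n$ is therefore a product of at most $n(n-1)$ call matrices. Such factorisations serve as certificates, so all four problems belong to NP.

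For hardness we use polynomial time many-one reductions and just one external result. A \textit{colouring} of a finite simple graph by a set $K$ is a map from its vertices to $K$ which takes different values on adjacent vertices. Deciding whether a given graph has a colouring by a three-element set is NP-complete \cite[Problem GT4]{GarJoh}.

\section{NP-Completeness of the Gossip Membership Problem}\label{sec_membership}

\begin{theorem}[Fenner, Johnson and Kambites]\label{thm_main}
Membership of the gossip monoid (GMP) is an NP-complete problem.
\end{theorem}

\begin{proof}
Let $H$ be a graph with vertex set $V = \{1, \dots, n\}$, and let $K$ be a non-empty finite set of colours, disjoint from $V$. We construct a matrix $M = M(H,K)$ which lies in the gossip monoid exactly when $H$ has a colouring by $K$. By Section~\ref{sec_problems}, the case $|K| = 3$ then gives the theorem.

For $u,v \in V$, write $u \to v$ if $u < v$ and $u$ is \emph{not} adjacent to $v$. Our nodes are the colours, the vertices, and two further nodes $p_{uv}$ and $q_{uv}$ for each pair with $u \to v$. For each vertex $v$ put
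\[
P_v = \{v\} \cup \{p_{vw} : v \to w\}, \qquad Q_v = \{v\} \cup \{q_{uv} : u \to v\}.
\]
Thus every node is a colour, a node $p_{uv}$, or a member of exactly one set $Q_v$. We define $M$ by listing its columns:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\text{node} & \text{knows exactly} \\ \hline
\text{each colour} & K \cup \bigcup_{v \in V} P_v \\
p_{uv} & P_u \cup \{q_{uv}\} \\
\text{each member of } Q_v & K \cup P_v \cup Q_v \cup \bigcup_{u \to v} P_u.
\end{array}
\]
The number $N$ of nodes is at most $|K| + n^2$, and $M$ can be written down in polynomial time.

\begin{claim}\label{cl_build}
If $H$ has a colouring $f \colon V \to K$, then $M \in G_N$.
\end{claim}

\begin{claimproof}
Starting from $I_N$, make four rounds of calls.
\begin{enumerate}
\item Hold a conference call on each of the disjoint sets $K, P_1, \dots, P_n$.
\item Let each $p_{uv}$ call $q_{uv}$.
\item For $v = 1, \dots, n$ in this order, let $v$ call $f(v)$.
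\item Hold a conference call on each of the disjoint sets $K, Q_1, \dots, Q_n$.
\end{enumerate}
After round 2, both $p_{uv}$ and $q_{uv}$ know exactly $P_u \cup \{q_{uv}\}$. The node $p_{uv}$ has no later calls, so its column is correct.

At the start of round 3, each colour knows exactly $K$ and each vertex $v$ knows exactly $P_v$. So $v$ and $f(v)$ finish their call knowing exactly
\begin{equation}\label{eq_round}
K \cup P_v \cup \bigcup \{P_u : u < v,\ f(u) = f(v)\}.
\end{equation}
After this round the combined knowledge of the colours is $K \cup \bigcup_{v \in V} P_v$, so round 4 makes their columns correct.

To the conference call on $Q_v$, the nodes $q_{uv}$ bring $(Q_v \setminus \{v\}) \cup \bigcup_{u \to v} P_u$, and $v$ brings \eqref{eq_round}. Since $f$ is a colouring, every $u$ occurring in \eqref{eq_round} satisfies $u \to v$. Hence the members of $Q_v$ also finish with the correct columns.
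\end{claimproof}

For the converse, fix any sequence of calls producing $M$. Let $u$ and $v$ be distinct vertices. The set $Q_u$ is disjoint from $K$, from $Q_v$ and from every $P_w$ with $w \neq u$, so the last line of the table shows that
\begin{equation}\label{eq_oneway}
\text{a member of $Q_v$ knows a member of $Q_u$ only if $u \to v$.}
\end{equation}
Say that a vertex $v$ \textit{uses} a colour if some member of $Q_v$ has a call with that colour.

\begin{claim}\label{cl_some}
Every vertex uses a colour.
\end{claim}

\begin{claimproof}
Fix a vertex $v$ and a colour $c$. The members of $Q_v$ know $c$ at the end but not at the start. Consider the first call in which one of them learns $c$. The other party $y$ already knew $c$, so $y \notin Q_v$. Nor is $y$ one of the nodes $p_{uw}$, since these never learn $c$. If $y \in Q_u$ with $u \neq v$, then (A) and \eqref{eq_oneway} give both $u \to v$ and $v \to u$, whence $u < v < u$. So $y$ is a colour.
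\end{claimproof}

\begin{claim}\label{cl_proper}
Distinct vertices which use the same colour are not adjacent.
\end{claim}

\begin{claimproof}
Name the vertices $u$ and $v$ so that the colour has a call with a member of $Q_u$ and a later call with a member of $Q_v$. Then (B) and \eqref{eq_oneway} give $u \to v$.
\end{claimproof}

By Claims~\ref{cl_some} and~\ref{cl_proper}, choosing for each vertex a colour which it uses gives a colouring of $H$ by $K$.
\end{proof}

\section{NP-Completeness of the Gossip Transformation Problems}\label{sec_transformation}

In \cite{FJK} the next result is a step towards Theorem~\ref{thm_main}. Here it is a consequence.

\begin{theorem}[Fenner, Johnson and Kambites]
Both transformation problems, GTP and MGTP, are NP-complete.
\end{theorem}

\begin{proof}
The columns of $I_n$ are non-zero and pairwise incomparable, and $A \in I_nG_n$ if and only if $A \in G_n$. So the map $A \mapsto (I_n, A)$ reduces GMP to each of the two problems, and both lie in NP by Section~\ref{sec_problems}.
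\end{proof}

\section{NP-Completeness of the Gossip $\mathcal{J}$-Order Problem}\label{sec_order}

Both matrices in an instance of GJP must belong to the gossip monoid. We ensure this by supplying plenty of colours, and then use the second matrix to occupy all but three of them.

\begin{theorem}[Fenner, Johnson and Kambites]
The $\mathcal{J}$-order problem GJP is NP-complete.
\end{theorem}

\begin{proof}
By Section~\ref{sec_problems}, only hardness remains to be shown. Let $H$ be a graph on $\{1, \dots, n\}$, where $n \geq 1$. Form $H^+$ by adding a vertex $z = n+1$ adjacent to all the others. Let $K = \{c_1, \dots, c_{n+3}\}$ and $X = M(H^+, K)$, and let $N$ be the number of nodes. Note that $P_z = Q_z = \{z\}$. There are more colours than vertices, so $X \in G_N$ by Claim~\ref{cl_build}.

Rounds 1 and 2 in the proof of that claim do not depend on a colouring. Let $Y \in G_N$ be produced by these two rounds, followed by calls between $z$ and each of $c_4, \dots, c_{n+3}$. Both $X$ and $Y$ can be computed in polynomial time. We show that $X \OrdJ Y$ if and only if $H$ has a colouring by $\{c_1,c_2,c_3\}$.

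Suppose that $f$ is such a colouring. In the state $Y$, the nodes $z, c_4, \dots, c_{n+3}$ know exactly $K \cup \{z\}$, and all other nodes are as they were after round 2. In particular, column $z$ already agrees with $X$. Continue from $Y$ with round 3 for the vertices $1, \dots, n$, and then round 4. The calculation in Claim~\ref{cl_build} applies unchanged to the nodes $p_{uv}$ and the sets $Q_1, \dots, Q_n$, while each colour finishes knowing exactly $K \cup P_1 \cup \dots \cup P_n \cup \{z\}$. The state reached is $X$, so $X \OrdR Y$ and hence $X \OrdJ Y$.

Conversely, suppose that $X \OrdJ Y$. Then $X$ is produced by a sequence which includes the calls defining $Y$, so $z$ uses each of $c_4, \dots, c_{n+3}$. Every vertex of $H$ is adjacent to $z$, so by Claim~\ref{cl_proper} it uses none of these colours. Claims~\ref{cl_some} and~\ref{cl_proper} now give a colouring of $H$ by $\{c_1,c_2,c_3\}$.
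\end{proof}

The proof also shows that $X \OrdR Y$ if and only if $H$ is $3$-colourable, so deciding the $\mathcal{R}$-order is NP-complete too. Call matrices are symmetric, so transposition is an anti-automorphism of $G_N$, and the same conclusion holds for the $\mathcal{L}$-order.

\end{document}
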